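\documentclass[pra,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact threshold for the suppression of self-oscillation and a proof of chaos in an optomechanical resonator with quadratic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field dynamics of an optomechanical resonator with linear coupling $g_1\neq0$ and quadratic coupling $g_2$ is analyzed without a sinusoidal ansatz or adiabatic elimination. Every trajectory relaxes to a steady state, for all pumping powers and all positive mechanical damping rates, if and only if $g_2>0$ and the pump detuning satisfies $\delta_c\le -g_1^2/(4g_2)$. The proof uses an explicit Lyapunov function, which shows that a cavity that stays red-detuned does no net positive work over any cycle. For negative quadratic coupling, an underdamped resonator is proved to have a chaotic invariant set at every sufficiently large pumping amplitude $\eta$. The oscillation amplitude on this set grows as $\eta^{3/2}$, and the topological entropy per cycle is at least $6\ln\eta-O(1)$. For a weakly damped resonator with linear coupling only, the same method gives the bound $2\ln\eta-O(1)$. Chaos can therefore be eliminated by a positive quadratic coupling, while in these two cases it cannot be eliminated by raising the power.
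\end{abstract}

\maketitle

\section{Introduction}

Radiation pressure can cool a mechanical resonator or drive it into self-sustained oscillation (SSO) \cite{Review}. With linear coupling, the SSOs form a ladder of amplitudes which extends to red-detuned pumping \cite{Marquardt,Krause}. Stronger pumping produces chaos, which has been observed \cite{Carmon} and mapped numerically \cite{Bakemeier,Roque}. In membrane systems the cavity frequency also has a tunable quadratic dependence on the displacement \cite{Thompson,Sankey}. It is natural to ask whether this coupling can protect a strongly pumped device from such motions.

Following Ref.~\cite{ZhangKong}, Zhang, Ji, Zhang and Zhang \cite{Source} found that a weak quadratic coupling changes the step-like SSO amplitudes and the chaotic windows considerably, and they proposed it as a means of suppressing chaos. Their trajectories, computed from the ground state at selected parameters, return to limit cycles at high power. Linear stability with both couplings was examined in Ref.~\cite{Sainadh}. Halef and Shomroni \cite{Halef} later found hyperchaos numerically for a positive, purely quadratic coupling and blue detuning, although the only steady state there is linearly stable. Recently, Saiko et al.\ \cite{Saiko} found numerically that higher-order couplings can either remove or restore chaos in an adiabatic model with a modulated pump. Thus neither linear stability nor the sign of the coupling decides the question. We know of no earlier criterion covering all initial states and all powers, and of no proof of chaos in these equations with a constant pump.

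In this work we supply both. Sections~\ref{sec:energy} and \ref{sec:threshold} derive the exact threshold beyond which the quadratic coupling excludes every SSO and every chaotic motion. Sections~\ref{sec:kick} and \ref{sec:chaos} show that, for negative or vanishing quadratic coupling and suitable damping, chaos persists at all large powers with unbounded entropy. The first part uses Willems' notion of a storage function \cite{Willems}. The second builds on the picture of kicks at resonance \cite{Poot,Gao} and of interference between successive passages \cite{Marquardt,Shevchenko}. It adapts the ideas of the anti-integrable limit \cite{Aubry} and of covering relations \cite{Gidea}.

\section{The mean-field equation of the parametric resonator}

We use the model and units of Ref.~\cite{Source}, with the time $\tau$ scaled by the mechanical frequency. The displacement $x$, the momentum $p=\dot x$ and the cavity amplitude $a$ obey
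\begin{equation}
\begin{split}
\ddot x+\Gamma\dot x+x&=2\Delta_x(x)|a|^2,\\
\dot a&=[i\Delta(x)-k]a+\eta .
\end{split}
\label{dyn}
\end{equation}
Here $\Gamma=\gamma_M/2>0$ and $k=\kappa/2>0$ are set by the mechanical and optical damping rates, and $\eta>0$ is the constant pumping amplitude. The instantaneous detuning is
\begin{equation}
\Delta(x)=\delta_c-g_1x-g_2x^2 ,
\end{equation}
and $\Delta_x=d\Delta/dx$. For $g_2\ne0$ we have $\Delta=\Delta_m-g_2(x-x_m)^2$, where
\begin{equation}
x_m=-\frac{g_1}{2g_2},\qquad \Delta_m=\delta_c+\frac{g_1^2}{4g_2}.
\end{equation}

The field is bounded because $d|a|/d\tau\le\eta-k|a|$. The mechanical equation is then linear in $x$ with bounded coefficients, so solutions exist for all $\tau\ge0$. The steady states are finite in number, since their displacements solve the polynomial equation
\begin{equation}
x_s[k^2+\Delta^2(x_s)]=2\eta^2\Delta_x(x_s).
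\label{steady}
\end{equation}

\section{Energy balance of a red-detuned cavity field}
\label{sec:energy}

Red detuning is known to damp small oscillations \cite{Review}. We now extend this fact to motion of any size and waveform. Put $a=(\eta/k)b$ and $b=re^{-i\alpha}$. Then $\dot b=i\Delta b+k(1-b)$, or
\begin{equation}
\dot r=k(\cos\alpha-r),\qquad r\dot\alpha=-\Delta r-k\sin\alpha .
\label{polar}
\end{equation}
The disk $r<1$ is forward invariant. The mechanical energy $E=(x^2+p^2)/2$ satisfies
\begin{equation}
\dot E=-\Gamma p^2+\mu r^2\dot\Delta,\qquad \mu=2\eta^2/k^2 .
\label{Edot}
\end{equation}

For $0<r<1$ let $\beta(r)=\arccos r$, and choose the phase in the range
\begin{equation}
-\beta(r)\le\alpha<2\pi-\beta(r).
\label{branch}
\end{equation}
The branch cut is the upper half of the circle $\mathrm{Re}\,b=|b|^2$, which consists of the steady fields of a \emph{blue}-detuned cavity. Define
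\begin{equation}
W(b)=2k\Big[r^2\alpha-r\sin\alpha-\int_0^r2s\beta(s)\,ds\Big],
\label{W}
\end{equation}
with $W(0)=0$. This function is continuous off the cut, including at $b=0$.

Since $\partial_\alpha W=2kr(r-\cos\alpha)$, the minimum of $W$ at fixed $r$ lies at $\alpha=\beta$. Along that curve $dW/dr=-2k\sqrt{1-r^2}$. Hence
\begin{equation}
W\ge-\pi k/2 .
\label{Wmin}
\end{equation}

Off the cut, Eq.~(\ref{polar}) gives
\begin{align}
\dot W&=2k[2r(\alpha-\beta)-\sin\alpha]\dot r-2r\dot r\dot\alpha\notag\\
&=\Delta\frac{d(r^2)}{d\tau}+4k^2r(\alpha-\beta)(\cos\alpha-r).
\label{Wdot}
\end{align}
The last term is never positive. Indeed, $\cos\alpha\ge r$ for $-\beta\le\alpha\le\beta$, and $\cos\alpha\le r$ on the rest of the range (\ref{branch}).

Now suppose that $\Delta\le0$. On the cut $\dot r=0$, so
\begin{equation}
\frac{d}{d\tau}(\alpha+\beta)=-\Delta+\frac{k\sin\beta}{r}>0 .
\end{equation}
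The field therefore crosses the cut transversally and in one direction only. At each crossing $\alpha$ is reset by $-2\pi$, and $W$ jumps \emph{down} by $4\pi kr^2$. Passages through $b=0$ are isolated. Crossings cannot accumulate at them, because $d(\mathrm{Re}\,b-|b|^2)/d\tau=k$ there. A finite time interval thus contains only finitely many exceptional times.

Combining Eqs.~(\ref{Edot}) and (\ref{Wdot}), we find that the function
\begin{equation}
V=E+\mu\,[\,W(b)-\Delta(x)r^2\,]
\end{equation}
satisfies
\begin{equation}
V(\tau_2)-V(\tau_1)\le-\Gamma\int_{\tau_1}^{\tau_2}p^2\,d\tau
\label{Lyap}
\end{equation}
on every interval on which $\Delta\le0$ and $r<1$. On such an interval Eq.~(\ref{Wmin}) also gives
\begin{equation}
V\ge E-2\pi\eta^2/\kappa .
\label{Vmin}
\end{equation}
The form of $\Delta(x)$ has not been used. For any smooth periodic detuning $\Delta(\tau)\le0$, the same calculation shows that the periodic field does work $\mu\oint r^2d\Delta\le0$ per cycle.

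\section{Threshold for the suppression of SSO and chaos}
\label{sec:threshold}

The energy balance has the following consequence for arbitrary $g_1$ and $g_2$. \emph{A solution of Eq.~(\ref{dyn}) with $\Delta(x(\tau))\le0$ for all large $\tau$ converges to a steady state.}

If the field enters the disk $r<1$, then Eqs.~(\ref{Lyap}) and (\ref{Vmin}) show that $E$ is bounded and $\int^\infty p^2d\tau$ is finite. If instead $r\ge1$ forever, then $\dot r\le0$. The function $E-\mu\Delta r^2\ge E$ then has derivative at most $-\Gamma p^2$, with the same two consequences.

In both cases $\dot p$ is bounded, so $p\to0$. The $\omega$-limit set is compact, connected and invariant, and $x$ is constant along each orbit in it. At constant $x$, the only solution of the field equation bounded for all real times is the steady one. The limit set therefore consists of steady states. As these are finite in number, it is a single point, which proves the claim.

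The detuning is nonpositive at every position when
\begin{equation}
g_2>0,\qquad \delta_c\le-\frac{g_1^2}{4g_2}.
\label{criterion}
\end{equation}
This leads to our first main result. \emph{Fix $\kappa>0$. If Eq.~(\ref{criterion}) holds, every solution of Eq.~(\ref{dyn}) converges to a steady state, for all $\eta>0$ and $\gamma_M>0$. If $g_1\ne0$ and Eq.~(\ref{criterion}) fails, there is a nonconstant periodic solution for some $\eta>0$ and $\gamma_M>0$.}

Only the converse remains to be proved. By the reflection $x\to-x$ we may take $g_1<0$. There is then a point $x_s>0$ with $\Delta(x_s)>0$ and $\Delta_x(x_s)>0$. For $g_2\le0$ any large $x_s$ will do. For $g_2>0$ we have $\Delta_m>0$, and we take $x_s$ slightly below $x_m$. Choose $\eta$ by Eq.~(\ref{steady}), so that $x_s$ is a steady state for every $\Gamma$, with intensity $I_s=|a_s|^2$.

The characteristic polynomial at this state is
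\begin{equation}
(s^2+\Gamma s+\Omega^2)[(s+k)^2+\Delta^2]+4\Delta_x^2I_s\Delta ,
\end{equation}
where $\Omega^2=1+4g_2I_s=-2g_1I_s/x_s>0$. Write it as $s^4+c_1s^3+c_2s^2+c_3s+c_4$. All $c_j$ are positive, so by the Routh--Hurwitz criterion all roots have negative real part exactly when
\begin{equation*}
D=c_1c_2c_3-c_3^2-c_1^2c_4>0 .
\end{equation*}
The quantity $D$ is a cubic in $\Gamma$ with leading coefficient $2k(k^2+\Delta^2)$ and with $D(0)=-16k^2\Delta_x^2I_s\Delta<0$. It therefore changes sign at some $\Gamma_H>0$. There the polynomial factors as
\begin{equation*}
(s^2+c_3/c_1)(s^2+c_1s+c_1c_4/c_3).
\end{equation*}
A simple pair of roots thus crosses the imaginary axis, while the other two stay to its left.

On the two-dimensional center manifold \cite{Kuznetsov}, the radial return map has the form $\rho\mapsto\rho\,\Pi(\rho,\Gamma)$. Here $\Pi$ is continuous and $\Pi(0,\Gamma)-1$ changes sign at $\Gamma_H$. For each small $\rho>0$, the intermediate value theorem gives a $\Gamma>0$ with $\Pi=1$. This is the required periodic solution.

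For a red-detuned pump, the threshold is therefore $g_2=g_1^2/(4|\delta_c|)$, independently of the cavity linewidth. For the couplings $g_1=-0.01$ and $g_2=10^{-5}$ of Ref.~\cite{Source}, every detuning $\delta_c\le-2.5$ excludes SSO and chaos at all powers. The oscillations reported there for these couplings have $\delta_c=-1$, outside this region.

The function $V$ also bounds the onset power when Eq.~(\ref{criterion}) fails. Let $\delta_c<0$, and let $x_r$ be the distance from the origin to the nearest zero of $\Delta$. The ground state $x=p=a=0$ has $V=0$, so its trajectory obeys $x^2+p^2\le4\pi\eta^2/\kappa$ until it reaches resonance. If
\begin{equation}
\eta<x_r\sqrt{\kappa/4\pi},
\end{equation}
it never does so, and it converges to a steady state. For $\kappa=2$, $\delta_c=-2$, $g_1=-0.01$ and $g_2=-10^{-5}$, this covers $\eta\le68$. The onset computed in Ref.~\cite{Source} is near $\eta=89$.

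\section{Parametric oscillation with a kicked cavity field}
\label{sec:kick}

We now take $g_2<0$ and $0<\Gamma<2$, and let $\eta$ grow with all other parameters fixed. Introduce
\begin{gather*}
\epsilon=\frac{1}{2\sqrt{|g_2|}\,\eta},\qquad c=2\sqrt{|g_2|}\,a,\\
v=\epsilon^{3/2}\sqrt{|g_2|}\,(x-x_m).
\end{gather*}
With $h=-\sqrt{|g_2|}\,x_m$, Eq.~(\ref{dyn}) becomes exactly
\begin{equation}
\begin{split}
&\ddot v+\Gamma\dot v+(1-|c|^2)v=\epsilon^{3/2}h,\\
&\dot c=(i\epsilon^{-3}v^2+i\Delta_m-k)c+\epsilon^{-1}.
\end{split}
\label{scaled}
\end{equation}
For small $\epsilon$, the pump acts appreciably only during brief passages through $v=0$. In each swing between two passages, the stored light decays and softens the spring.

Consider a passage at $\tau=0$ with speed $w=|\dot v|>0$. We may take $\dot v>0$, since $v\to-v$ only changes the sign of $h$. Define
\begin{gather*}
H=\int_0^\infty e^{-is^3/3}ds,\qquad B=2\,\mathrm{Re}\,H=2\pi\mathrm{Ai}(0),\\
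\zeta=c(0)+Hw^{-2/3}=\sqrt N\,e^{i\vartheta},
\end{gather*}
where $\mathrm{Ai}$ is the Airy function. The pair $(w,\zeta)$ specifies the state at the passage exactly, and $\zeta$ represents the field once the kick is complete.

As $\epsilon\to0$ the swing tends to $wu(\tau)$, where
\begin{equation}
\ddot u+\Gamma\dot u+(1-Ne^{-\kappa\tau})u=0,
\label{limit}
\end{equation}
with $u(0)=0$ and $\dot u(0)=1$. Let $T(N)$ be the first positive zero of $u$, and put
\begin{equation}
f(N)=-\dot u(T),\quad S(N)=\int_0^Tu^2d\tau,\quad L=w^2S(N).
\end{equation}
We define a limit map with a free phase $\psi$ by
\begin{equation}
\bar w=wf(N),\qquad
\bar\zeta(\psi)=\sqrt N\,e^{-kT+i\psi}+B\bar w^{-2/3}.
\label{map}
\end{equation}
Bars denote limiting values throughout. Appendix~\ref{app:field} proves that the true state at the next passage, reached at a time $T_\epsilon\to T$, is
\begin{equation}
w'=\bar w+o(1),\qquad \zeta'=\bar\zeta(\Psi)+o(1),
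\label{true}
\end{equation}
where $\Psi$ is the exact optical phase,
\begin{equation}
\Psi=\vartheta+\int_0^{T_\epsilon}\Delta\,d\tau=\epsilon^{-3}[L+o(1)].
\label{phase}
\end{equation}
The errors are continuous in the initial state. They vanish uniformly on compact sets with $w>0$, $N>0$ and $0\le\vartheta\le\pi$.

Appendix~\ref{app:osc} proves two properties of Eq.~(\ref{limit}). First, both $S$ and $S/f^2$ increase strictly with $N$. Second, there is an $N_*>0$ at which $f-1$ changes sign from negative to positive. At this intensity the parametric gain balances the mechanical loss. We define $w_*$ and $L_*$ by
\begin{equation}
B^2w_*^{-4/3}=N_*[1-e^{-\kappa T(N_*)}],\quad L_*=w_*^2S(N_*).
\label{wstar}
\end{equation}
At $(w_*,N_*)$, Eq.~(\ref{map}) then gives
\begin{equation}
\bar w=w_*,\qquad|\bar\zeta|^2=N_*+C_*\cos\psi,
\label{center}
\end{equation}
with $C_*=2Bw_*^{-2/3}\sqrt{N_*}\,e^{-kT(N_*)}>0$. Interference between the old and the new light thus decides whether the next swing gains or loses energy. By Eq.~(\ref{phase}), the interference phase is very sensitive to the state.

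\section{Chaotic dynamics in strong pumping fields}
\label{sec:chaos}

This sensitivity yields our second main result. Fix $\kappa>0$ and any $\delta_c$, and consider two cases:

(a) $g_2<0$, any $g_1$, and $0<\gamma_M<4$, with $q=3$;

(b) $g_2=0$, $g_1\ne0$, and $0<\gamma_M<\gamma_0$, with $q=1$.

\noindent
Here $\gamma_0>0$ is a sufficiently small number depending only on $\kappa$.

\emph{There are constants $\eta_0,C>0$ such that, for every $\eta>\eta_0$, the Poincar\'e map of Eq.~(\ref{dyn}) over one mechanical cycle has a compact invariant set on which it is semiconjugate to the full shift on $M^2$ symbols, with $M\ge\eta^q/C$. Every periodic symbol sequence is realized by a periodic orbit of the same period.} In particular, the topological entropy per cycle satisfies
\begin{equation}
h_{\rm top}\ge2q\ln\eta-2\ln C .
\label{entropy}
\end{equation}
We prove case (a) here and case (b) in Appendix~\ref{app:lin}.

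Since $S$ is strictly increasing, we can use $\xi=(w,L,\vartheta)$ as coordinates. Choose $N_1<N_*<N_2$ close to $N_*$ with $f(N_1)<1<f(N_2)$. Set $w_1=\sqrt{L_*/S(N_2)}$ and $w_2=\sqrt{L_*/S(N_1)}$, and consider the box
\begin{equation*}
Q=[w_1,w_2]\times[L_*-d,L_*+d]\times[0,\pi].
\end{equation*}
If we take first $N_2-N_1$, then $d$, and finally $\epsilon$ small enough, this box has three properties.

(i) \emph{The limit speed $\bar w$ lies strictly inside the $w$-range of the box.} At $L=L_*$, both $w=\sqrt{L_*/S}$ and $\bar w=\sqrt{L_*f^2/S}$ decrease with $N$, so $\bar w$ increases with $w$. Moreover $\bar w>w_1$ at $w=w_1$, and $\bar w<w_2$ at $w=w_2$. The property follows at $L=L_*$, and for small $d$ by continuity.

(ii) \emph{For $\psi$ in $\mathcal I=[\pi/4,3\pi/4]$ we have $\mathrm{Im}\,\bar\zeta>0$. At the two ends of $\mathcal I$, the $L$-coordinates of $(\bar w,\bar\zeta)$ lie outside the $L$-range of the box, on opposite sides.} The first assertion is immediate from Eq.~(\ref{map}). At $(w_*,N_*)$, the two coordinates are $w_*^2S(N_*\pm C_*/\sqrt2)$ by Eq.~(\ref{center}). They lie strictly on opposite sides of $L_*$, so the second assertion holds on a small box.

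(iii) \emph{There are $M\ge\eta^3/C$ integers $m$ for which $\Psi-2\pi m$ lies below $\mathcal I$ on one $L$-face of the box and above $\mathcal I$ on the other.} By Eq.~(\ref{phase}), all integers with $|2\pi m\epsilon^3-L_*|\le d/2$ qualify. We call them admissible.

For an admissible $m$, let $\psi_m(\xi)$ be the point of $\mathcal I$ nearest to $\Psi(\xi)-2\pi m$. Modify the true map (\ref{true}) by replacing $\bar\zeta(\Psi)$ with $\bar\zeta(\psi_m)$, leaving $w'$ and the error term unchanged. The modified map is continuous, and it equals the true map wherever $\Psi-2\pi m\in\mathcal I$. For small $\epsilon$ it inherits the strict inequalities in (i) and (ii), uniformly in $m$.

Take any admissible sequence $m_j$ of even period $2n$, and unknown states $(\xi_0,\dots,\xi_{2n-1})\in Q^{2n}$, with indices modulo $2n$. Even and odd indices refer to upward and downward passages. Let $(\hat w_j,\hat L_j,\hat\vartheta_j)$ be the image of $\xi_j$ under the corresponding map modified with $m_j$. We seek a common zero of the $6n$ continuous functions
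\begin{equation}
w_{j+1}-\hat w_j,\qquad \vartheta_{j+1}-\hat\vartheta_j,\qquad L_{j+1}-\hat L_j .
\end{equation}
By (i), the first has opposite signs on the two faces $w_{j+1}=w_1,w_2$. By (ii), the second has opposite signs on the faces $\vartheta_{j+1}=0,\pi$. By (ii) and (iii), the third has opposite signs on the faces $L_j=L_*\pm d$.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that $l$ continuous functions on an $l$-dimensional box have a common zero if each has opposite signs on its own pair of opposite faces. A common zero therefore exists. There every $\hat L_j$ lies in the $L$-range of $Q$, so by (ii) no $\psi_{m_j}$ is an endpoint of $\mathcal I$. The modification is thus inactive. We have obtained an exact periodic orbit of Eq.~(\ref{dyn}) with
\begin{equation}
\Psi(\xi_j)\in2\pi m_j+\mathcal I\quad\text{for all }j.
\label{code}
\end{equation}

Let $\Lambda\subset Q$ be the closure of the set of upward passages of all such periodic orbits. The two-swing Poincar\'e map is continuous and injective on $\Lambda$, and maps it onto itself. The intervals in Eq.~(\ref{code}) are closed and disjoint, so the itinerary of pairs $(m_{2j},m_{2j+1})$ is a continuous function on $\Lambda$. Its image is compact and contains all periodic sequences, and hence all sequences. This proves case (a). The cycle time is bounded independently of $\eta$, so the entropy per unit time also grows at least logarithmically.

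These orbits include at least $\eta^6/C^2$ distinct periodic solutions that close after one cycle. Their amplitudes in $x$ are of order $\epsilon^{-3/2}\propto\eta^{3/2}$, compared with order $\eta$ in case (b). For weak damping the prefactor is explicit. To first order in $\Gamma$ and $N$, Eq.~(\ref{limit}) gives
\begin{equation*}
f\simeq1-\frac{\pi\Gamma}{2}+N\,\frac{1-e^{-\kappa\pi}}{\kappa^2+4}.
\end{equation*}
Taking $N_*$ to be the resulting small root of $f=1$ and using Eq.~(\ref{wstar}), we find that the amplitude at the center of the box is, to leading order in $\gamma_M$,
\begin{equation}
A\simeq|g_2|^{1/4}\left[\frac{64\pi\,\mathrm{Ai}^2(0)\,\eta^2}{\gamma_M(\kappa^2+4)}\right]^{3/4}.
\end{equation}

\section{Conclusions and Discussion}

The suppression of chaos by quadratic coupling proposed in Ref.~\cite{Source} has an exact form. Condition (\ref{criterion}) keeps the pump on the red side of the cavity at every displacement, and it then excludes all persistent motion at any power and from any initial state. No weaker condition on the couplings and the detuning does so for all mechanical damping rates. The energy inequality holds for any single-mode dispersion curve, so every SSO must enter the blue side of the resonance. This agrees with the blue detuning used for hyperchaos in Ref.~\cite{Halef}.

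For negative quadratic coupling, the return to regular motion seen at high power in Ref.~\cite{Source} does not mean that chaos has left the phase space for good. Chaotic orbits exist at all sufficiently large powers, and their entropy is unbounded. The same holds for a conventional resonator with weak damping. Since the proof uses strict inequalities on compact sets, the chaos of case (b) also survives a sufficiently small positive $g_2$ at fixed $\eta$.

The results have definite limits. We have not shown that the chaotic sets are attractors, so they may appear only as transients, and we have not estimated $\eta_0$ or $\gamma_0$. At a given mechanical damping, a coupling below the threshold may still suffice for convergence. The strong-pumping results apply to a device only while its dispersion remains quadratic or linear over the swing. Thermal and quantum fluctuations are not included.

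\appendix

\section{The cavity field during one swing}
\label{app:field}

Take any sequence $\epsilon\to0$ with initial states converging in the given compact set. To prove uniform convergence, it suffices to establish Eqs.~(\ref{true}) and (\ref{phase}) along a subsequence.

Let $H_1<\infty$ be the supremum of $|\int e^{-is^3/3}ds|$ over all real intervals. Fix a constant $K$ larger than the maximum of
\begin{equation}
|c(0)|+H_1\big(w^{-2/3}+\bar w^{-2/3}\big)
\label{K}
\end{equation}
on the compact set. For the moment, replace $|c|^2$ in the mechanical equation (\ref{scaled}) by $\min(|c|^2,K^2)$. Then $v$, $\dot v$ and $\ddot v$ are uniformly bounded on $[0,T+1]$, and a subsequence converges in $C^1$ to a function $\bar v$.

With $\phi(\tau)=\int_0^\tau(\epsilon^{-3}v^2+\Delta_m)\,ds$, the field is
\begin{equation}
\begin{split}
c(\tau)&=e^{i\phi(\tau)-k\tau}[c(0)+J(0,\tau)],\\
J(\tau_1,\tau_2)&=\frac1\epsilon\int_{\tau_1}^{\tau_2}e^{ks-i\phi(s)}ds .
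\end{split}
\label{Duhamel}
\end{equation}
We need two estimates. On an interval without zeros of $v$, integrating the factor $\exp(-i\epsilon^{-3}\int v^2)$ by parts gives
\begin{equation}
|J|\le C\epsilon^2\Big(\max v^{-2}+\int|v|^{-3}ds\Big).
\label{tail}
\end{equation}
Near a zero $\tau_0$ whose speed tends to $w_0>0$, we have $v(\tau_0+\epsilon s)=\epsilon s\dot v(\tau_0)+O(\epsilon^2)$. For fixed $R$ it follows that, uniformly in $|s_1|,|s_2|\le R$,
\begin{multline}
e^{i\phi(\tau_0)-k\tau_0}J(\tau_0+\epsilon s_1,\tau_0+\epsilon s_2)\\
\longrightarrow\int_{s_1}^{s_2}e^{-iw_0^2s^3/3}ds .
\label{local}
\end{multline}

Let $\bar T$ be the first positive zero of $\bar v$, or $T+1$ if there is none. Fix $0<\tau<\bar T$. By $C^1$ convergence, $v(s)\ge\lambda s$ on $[0,\tau]$ for some $\lambda>0$ and all small $\epsilon$. Equation~(\ref{tail}) then gives $J(R\epsilon,\tau)=O(R^{-2})$. Applying Eq.~(\ref{local}) and letting first $\epsilon\to0$ and then $R\to\infty$, we obtain $J(0,\tau)\to Hw^{-2/3}$. Hence
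\begin{equation*}
|c(\tau)|^2\to Ne^{-\kappa\tau}<K^2 .
\end{equation*}
Dominated convergence in the integrated mechanical equation now gives $\bar v=wu$ on $[0,\bar T]$, and so $\bar T=T$.

The zero of $u$ at $T$ is simple. Thus $v$ has a simple first positive zero $T_\epsilon\to T$, with $w'\to wf$ and $\int_0^{T_\epsilon}v^2d\tau\to L$. This proves Eq.~(\ref{phase}) and the first part of Eq.~(\ref{true}).

We also have $v(s)\ge\lambda\min(s,T_\epsilon-s)$ on the whole swing, with a new $\lambda>0$. Hence $J=O(R^{-2})$ on every subinterval of $[R\epsilon,T_\epsilon-R\epsilon]$. Using Eq.~(\ref{local}) at both ends gives
\begin{equation*}
c(T_\epsilon)=\zeta e^{i\phi(T_\epsilon)-kT}+H^*\bar w^{-2/3}+o(1).
\end{equation*}
Adding $Hw'^{-2/3}$ yields the second part of Eq.~(\ref{true}).

The same decomposition bounds $|c|$ on $[0,T_\epsilon]$ by the expression (\ref{K}) plus $o(1)$. The cutoff is therefore inactive for small $\epsilon$, and the results hold for the original equations. Finally, the passages are transversal, so $T_\epsilon$, $\Psi$, $w'$ and $\zeta'$ depend continuously on the initial state.

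\section{The gain of the limit oscillator}
\label{app:osc}

Put $u=e^{-\Gamma\tau/2}y$ and $\omega^2=1-\Gamma^2/4>0$. Equation~(\ref{limit}) becomes
\begin{equation*}
\ddot y+(\omega^2-Ne^{-\kappa\tau})y=0 .
\end{equation*}
The coefficient tends to $\omega^2$, so the zero $T$ exists by Sturm comparison \cite{Hartman}. It is simple, and hence $T$, $f$ and $S$ are analytic in $N$.

Suppose that $\ddot y_j+P_jy_j=0$ with $y_j(0)=0$, $\dot y_j(0)=1$ and $P_2<P_1$. While both solutions are positive, $\dot y_2y_1-y_2\dot y_1$ has the positive derivative $(P_1-P_2)y_1y_2$. Thus $y_2>y_1$ up to the first positive zero of $y_1$. It follows that $S$ increases strictly with $N$.

Next consider the reversed swing $z(s)=y(T-s)/|\dot y(T)|$. It has $z(0)=0$ and $\dot z(0)=1$, its first positive zero is $T$, and
\begin{equation*}
\ddot z+(\omega^2-N_Te^{\kappa s})z=0,\qquad
\frac{S}{f^2}=\int_0^Te^{\Gamma s}z^2ds ,
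\end{equation*}
where $N_T=Ne^{-\kappa T}$. After a shift of time, $-\kappa^{-1}\ln N$ and $-\kappa^{-1}\ln N_T$ are consecutive zeros of a solution of the single equation $\ddot y+(\omega^2-e^{-\kappa\tau})y=0$. Zeros of independent solutions interlace, so $N_T$ increases strictly with $N$. The comparison above, applied to $z$, shows that $S/f^2$ does too.

At $N=0$ we have $f=e^{-\pi\Gamma/2\omega}<1$. For large $N$, put $\tau_1=\kappa^{-1}\ln N>1$. On $[0,\tau_1]$,
\begin{equation*}
\frac{d}{d\tau}(e^{\Gamma\tau}\dot u)=e^{\Gamma\tau}(Ne^{-\kappa\tau}-1)u\ge0 .
\end{equation*}
Thus $u$ increases there, and $u\ge\tau e^{-\Gamma}$ on $[0,1]$. Inserting this bound and integrating twice gives $u(\tau_1)\ge u(1)\to\infty$ as $N\to\infty$.

As an equation in $\tau-\tau_1\ge0$, Eq.~(\ref{limit}) has bounded coefficients independent of $N$. Sturm comparison bounds $T-\tau_1$, and Gronwall's inequality, applied backward from $T$, gives $u(\tau_1)\le Cf$. Hence $f\to\infty$. The zeros of the analytic function $f-1$ are isolated, so it changes sign from negative to positive at some $N_*>0$.

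\section{The resonator with linear coupling}
\label{app:lin}

For $g_2=0$, set $\epsilon^{-2}=\sqrt2|g_1|\eta$, $v=\epsilon^2\Delta(x)$ and $c=\sqrt2|g_1|\epsilon a$. Then
\begin{align*}
\ddot v+\Gamma\dot v+v&=|c|^2+\epsilon^2\delta_c,\\
\dot c&=(i\epsilon^{-2}v-k)c+\epsilon^{-1}.
\end{align*}
At a passage with $v=0$ and $\dot v=\sigma w$, $\sigma=\pm1$, define
\begin{equation*}
\zeta=e^{i\sigma\pi/4}c+\sqrt{\pi/2w}=\sqrt Ne^{i\vartheta},\qquad\nu=\sigma N/w .
\end{equation*}
The limit swing is $\sigma wu$, where
\begin{equation*}
\ddot u+\Gamma\dot u+u=\nu e^{-\kappa\tau},\qquad u(0)=0,\quad\dot u(0)=1 .
\end{equation*}
For small $\nu$ and $\Gamma$, it has a simple first zero $T$ near $\pi$. Put $f=-\dot u(T)$, $S=\int_0^Tu\,d\tau$ and $L=wS(\nu)$.

The proof of Appendix~\ref{app:field} applies with $\phi=\epsilon^{-2}\int v\,d\tau$ and two changes. The bound (\ref{tail}) becomes $C\epsilon(\max|v|^{-1}+\int v^{-2}ds)$, so the tails are $O(R^{-1})$. The local integrand in Eq.~(\ref{local}), which also fixes the cutoff $K$, becomes $e^{-i\sigma ws^2/2}$. Its integral over either half-line is $e^{-i\sigma\pi/4}\sqrt{\pi/2w}$. We obtain Eq.~(\ref{true}) with
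\begin{gather*}
\bar w=wf(\nu),\qquad\bar\zeta(\psi)=\sqrt Ne^{-kT+i\psi}+\sqrt{2\pi/\bar w},\\
\Psi=\vartheta+\phi(T_\epsilon)-\sigma\pi/2=\epsilon^{-2}[\sigma L+o(1)].
\end{gather*}

At $\nu=\Gamma=0$ we have $f=1$ and $S=2$. Variation of constants gives, at this point,
\begin{equation*}
\partial_\Gamma f=-\pi/2,\qquad\partial_\nu f=j_1,\qquad\partial_\nu S=j_0+j_1,
\end{equation*}
where $j_0=\int_0^\pi e^{-\kappa s}ds$ and $j_1=\int_0^\pi e^{-\kappa s}\cos s\,ds$ satisfy $0<j_1<j_0$. For small $\nu$ and $\Gamma$, the function $S$ is therefore strictly increasing in $\nu$. Also, as $\nu,\Gamma\to0$,
\begin{equation}
\left.\frac{\partial\ln\bar w}{\partial\ln w}\right|_L
=1-\frac{\partial_\nu\ln f}{\partial_\nu\ln S}
\to\frac{j_0-j_1}{j_0+j_1}\in(0,1).
\label{contract}
\end{equation}

Fix $n_+>n_-$ close to $n_0=(1-e^{-\kappa\pi})^{-1}$. Choose reference states for $\sigma=\pm1$ with
\begin{equation*}
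N_\pm=2\pi n_\pm/w_+,\qquad w_-=w_+f(\nu_+).
\end{equation*}
The speeds form a cycle if $f(\nu_+)f(\nu_-)=1$. The logarithm of this product is smooth in $(w_+^{-2},\Gamma)$. It vanishes at the origin, with linear part
\begin{equation*}
2\pi j_1(n_+-n_-)w_+^{-2}-\pi\Gamma .
\end{equation*}
The implicit function theorem gives a solution $w_+^{-2}>0$ for every small $\Gamma>0$, with $\nu_\pm\to0$ as $\Gamma\to0$.

In this limit the images of the two reference states satisfy
\begin{equation*}
\frac{w_+|\bar\zeta|^2}{2\pi}\to n_\pm e^{-\kappa\pi}+1+2\sqrt{n_\pm}\,e^{-k\pi}\cos\psi .
\end{equation*}
Since $n_0e^{-\kappa\pi}+1=n_0$ and $n_\pm$ are close to $n_0$, this exceeds $n_\mp$ at $\psi=\pi/4$ and is less than $n_\mp$ at $\psi=3\pi/4$. For $\Gamma$ below a bound depending only on $\kappa$, the corresponding values of $L$ therefore lie on opposite sides of the reference value $L_\mp$.

Fix such a $\Gamma$ and take the two boxes
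\begin{equation*}
Q_\pm:\quad|\ln(w/w_\pm)|\le\rho,\quad|L-L_\pm|\le d,\quad0\le\vartheta\le\pi,
\end{equation*}
with first $\rho$ and then $d$ small. For the swings from $Q_\pm$ to $Q_\mp$, property (i) follows from Eq.~(\ref{contract}), and property (ii) from the preceding paragraph. Property (iii) holds for the integers with $|2\pi m\epsilon^2-\sigma L_\sigma|\le d/2$, whose number is of order $\epsilon^{-2}\propto\eta$. The construction of Sec.~\ref{sec:chaos} uses only these three properties. Applied to the alternating product of $Q_+$ and $Q_-$, it proves case (b).

\begin{thebibliography}{99}

\bibitem{Review} M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, \textit{Cavity optomechanics}, Rev. Mod. Phys. \textbf{86}, 1391 (2014).

\bibitem{Marquardt} F. Marquardt, J. G. E. Harris, and S. M. Girvin, \textit{Dynamical multistability induced by radiation pressure in high-finesse micromechanical optical cavities}, Phys. Rev. Lett. \textbf{96}, 103901 (2006).

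\bibitem{Krause} A. G. Krause et al., \textit{Nonlinear radiation pressure dynamics in an optomechanical crystal}, Phys. Rev. Lett. \textbf{115}, 233601 (2015).

\bibitem{Carmon} T. Carmon, M. C. Cross, and K. J. Vahala, \textit{Chaotic quivering of micron-scaled on-chip resonators excited by centrifugal optical pressure}, Phys. Rev. Lett. \textbf{98}, 167203 (2007).

\bibitem{Bakemeier} L. Bakemeier, A. Alvermann, and H. Fehske, \textit{Route to chaos in optomechanics}, Phys. Rev. Lett. \textbf{114}, 013601 (2015).

\bibitem{Roque} T. Figueiredo Roque, F. Marquardt, and O. M. Yevtushenko, \textit{Nonlinear dynamics of weakly dissipative optomechanical systems}, New J. Phys. \textbf{22}, 013049 (2020).

\bibitem{Thompson} J. D. Thompson et al., \textit{Strong dispersive coupling of a high-finesse cavity to a micromechanical membrane}, Nature \textbf{452}, 72 (2008).

\bibitem{Sankey} J. C. Sankey et al., \textit{Strong and tunable nonlinear optomechanical coupling in a low-loss system}, Nature Physics \textbf{6}, 707 (2010).

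\bibitem{ZhangKong} L. Zhang and H. Y. Kong, \textit{Self-sustained oscillation and harmonic generation in optomechanical systems with quadratic couplings}, Phys. Rev. A \textbf{89}, 023847 (2014).

\bibitem{Source} L. Zhang, F. Ji, X. Zhang, and W. Zhang, \textit{Photon-phonon parametric oscillation induced by the quadratic coupling in an optomechanical resonator}, arXiv:1602.02221.

\bibitem{Sainadh} U. Satya Sainadh and M. Anil Kumar, \textit{Effects of linear and quadratic dispersive couplings on optical squeezing in an optomechanical system}, Phys. Rev. A \textbf{92}, 033824 (2015).

\bibitem{Halef} L. Halef and I. Shomroni, \textit{Route to hyperchaos in quadratic optomechanics}, arXiv:2410.11329.

\bibitem{Saiko} A. P. Saiko, G. A. Rusetsky, S. A. Markevich, and R. Fedaruk, \textit{Regular and chaotic dynamics of nonlinear optomechanical systems controlled by modulated light}, arXiv:2606.06997.

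\bibitem{Willems} J. C. Willems, \textit{Dissipative dynamical systems, Part I: General theory}, Arch. Ration. Mech. Anal. \textbf{45}, 321 (1972).

\bibitem{Poot} M. Poot, K. Y. Fong, M. Bagheri, W. H. P. Pernice, and H. X. Tang, \textit{Backaction limits on self-sustained optomechanical oscillations}, arXiv:1211.1579.

\bibitem{Gao} M. Gao, F. C. Lei, C. G. Du, and G. L. Long, \textit{Self-sustained oscillation and dynamical multistability of optomechanical systems in the extremely-large-amplitude regime}, Phys. Rev. A \textbf{91}, 013833 (2015).

\bibitem{Shevchenko} S. N. Shevchenko, S. Ashhab, and F. Nori, \textit{Landau--Zener--St\"uckelberg interferometry}, Phys. Rep. \textbf{492}, 1 (2010).

\bibitem{Aubry} S. Aubry and G. Abramovici, \textit{Chaotic trajectories in the standard map: The concept of anti-integrability}, Physica D \textbf{43}, 199 (1990).

\bibitem{Gidea} P. Zgliczy\'nski and M. Gidea, \textit{Covering relations for multidimensional dynamical systems}, J. Differential Equations \textbf{202}, 32 (2004).

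\bibitem{Kuznetsov} Yu. A. Kuznetsov, \textit{Elements of Applied Bifurcation Theory}, 3rd ed. (Springer, New York, 2004), Chaps.~3 and 5.

\bibitem{Kulpa} W. Kulpa, \textit{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104}, 545 (1997).

\bibitem{Hartman} P. Hartman, \textit{Ordinary Differential Equations} (Wiley, New York, 1964), Chap.~XI.

\end{thebibliography}
\end{document}
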